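\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{case}{Case}

\begin{document}
\title{\bf\Large Heavy cycles in strongly connected weighted digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the arcs of a digraph carry nonnegative weights, the weighted outdegree
(indegree) of a vertex is the total weight of the arcs leaving (entering) it.
A 1996 conjecture of Bollob\'as and Scott asserts that a strongly connected
loopless digraph whose weighted outdegrees and indegrees are all at least 1
has a directed cycle of weight at least 1. The general lower bounds known so
far tend to 0 as the digraph grows. We show that there is always a directed
cycle of weight at least $1/13$, and that there is one of weight at least
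$1-5\sqrt{\omega\ln(1/\omega)}$ if no arc weighs more than $\omega\leq 1/2$.
Thus the conjecture holds within an absolute constant factor in general, and
asymptotically as the largest arc weight tends to 0, whatever the order of
the digraph.
\end{abstract}

\section{Introduction}

Undefined terms have the meaning given in \cite{BM}. Digraphs are finite and
have no parallel arcs, but two opposite arcs are allowed and form a cycle of
length 2. Walks, paths and cycles are always directed.

A {\em weighting} of a digraph $D$ is a function $w$ from its arc set $A(D)$
to the nonnegative reals, and $D$ together with $w$ is a {\em weighted
digraph}. The {\em weight} $w(F)$ of a subdigraph $F$ is the total weight of
its arcs. For a vertex $v$ and a set $X\subseteq V(D)$, put
$$
d_X^{w+}(v)=\sum_{x\in X,\ vx\in A(D)}w(vx),\qquad
d_X^{w-}(v)=\sum_{x\in X,\ xv\in A(D)}w(xv).
$$
For $X=V(D)$ we omit the subscript, and call these numbers the {\em weighted
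outdegree} and the {\em weighted indegree} of $v$.

Minimum outdegree $d\geq1$ in a loopless digraph forces a path of length $d$
and a cycle of length greater than $d$. Bondy conjectured weighted analogues
of both facts: if all weighted outdegrees are at least 1, there should be a
path, and also a cycle, of weight at least 1. Bollob\'as and Scott \cite{BS}
proved the statement about paths. The statement about cycles is false. A
construction found by Spencer and by Bollob\'as and Scott (see \cite{BS})
gives strongly connected digraphs of arbitrarily large order $n$ in which all
weighted outdegrees are 1 and every cycle has weight $O(\log\log n/\log n)$.
In the other direction, a cycle of weight at least $(24n)^{-1/3}$ was found
in \cite{BS}, and Li and Zhang made this bound logarithmic.

\begin{theorem}[Li and Zhang \cite{LZ}]
Every weighted loopless digraph of order $n\geq2$ whose weighted outdegrees
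are all at least $1$ has a cycle of weight at least $1/\log_2n$.
\end{theorem}

The correct order of magnitude was determined later.

\begin{theorem}[Knierim, Larcher, Martinsson and Noever \cite{KLMN}]
\label{thm:klmn}
Every weighted loopless digraph of maximum degree $\Delta\geq3$ whose weighted
outdegrees are all at least $1$ has a cycle of weight
$\Omega(\log\log\Delta/\log\Delta)$.
\end{theorem}

So a cycle of constant weight requires a further hypothesis. One possibility
is that the digraph is Eulerian. Confirming a conjecture from \cite{BS}, Bai
and Wu \cite{BW} recently showed that a weighted Eulerian digraph $D$ of order
$n\geq 2$ has a cycle of weight $\Omega(w(D)/n)$. Bollob\'as and Scott also
proposed a different repair of Bondy's conjecture. It does not ask for any
balance between the two degrees of a vertex, and just imposes Bondy's
condition in both directions.

\begin{conjecture}[Bollob\'as and Scott \cite{BS}; see also
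{\cite[Section 6.6]{Su}}]\label{conj}
Let $D$ be a strongly connected weighted loopless digraph. If
$d^{w+}(v)\geq1$ and $d^{w-}(v)\geq1$ for all $v\in V(D)$, then some cycle $C$
of $D$ satisfies $w(C)\geq1$.
\end{conjecture}

Strong connectivity is not mentioned in \cite{Su}, but it cannot be omitted.
Take the construction above, of order $n$, and a disjoint copy with all arcs
reversed, and add an arc of weight $1/n$ from each vertex of the reversed copy
to each vertex of the original. Then both degree conditions hold, and no new
cycle has appeared. Also, the constant 1 cannot be increased: in the complete
digraph of order $n$ with all weights $1/(n-1)$, the heaviest cycles have
weight $n/(n-1)$.

To our knowledge, Theorem \ref{thm:klmn} gives the best published general
bound under the hypotheses of Conjecture \ref{conj}. We obtain an absolute
constant, and the asymptotically optimal bound when the arcs are light.

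\begin{theorem}\label{thm:main}
Let $D$ be a strongly connected weighted loopless digraph in which
$d^{w+}(v)\geq1$ and $d^{w-}(v)\geq1$ for all $v\in V(D)$.
\begin{itemize}
\item[\rm(a)] Some cycle $C$ of $D$ satisfies $w(C)\geq 1/13$.
\item[\rm(b)] If every arc has weight at most $\omega$, where
$0<\omega\leq1/2$, then some cycle $C$ of $D$ satisfies
$w(C)\geq 1-5\sqrt{\omega\ln(1/\omega)}$.
\end{itemize}
\end{theorem}

No relation between $\omega$ and the order or the maximum degree of $D$ is
assumed in (b). After rescaling, (b) says that if the weights lie in $[0,1]$
and all weighted outdegrees and indegrees are at least $d\geq2$, then there is
a cycle of weight at least $d-5\sqrt{d\ln d}$. We do not prove the exact bound
of Conjecture \ref{conj}, which remains open.

Our argument allows the two degree conditions to refer to unrelated
weightings. Theorem \ref{thm:main} is the case $w_1=w_2$ of the following
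result.

\begin{theorem}\label{thm:two}
Let $w_1$ and $w_2$ be weightings of a strongly connected loopless digraph $D$
such that $d^{w_1+}(v)\geq1$ and $d^{w_2-}(v)\geq1$ for all $v\in V(D)$.
\begin{itemize}
\item[\rm(a)] Some cycle $C$ of $D$ satisfies
$\max\{w_1(C),w_2(C)\}\geq 1/13$.
\item[\rm(b)] If all values of $w_1$ and $w_2$ are at most $\omega$, where
$0<\omega\leq1/2$, then some cycle $C$ of $D$ satisfies
$\max\{w_1(C),w_2(C)\}\geq 1-5\sqrt{\omega\ln(1/\omega)}$.
\end{itemize}
\end{theorem}

For instance, take $w_1(uv)=1/d^+(u)$ and $w_2(uv)=1/d^-(v)$, where $d^+$ and
$d^-$ are the ordinary outdegree and indegree. It follows that every strongly
connected loopless digraph with at least two vertices has a cycle $C$ with
$$
\sum_{v\in V(C)}\frac1{d^+(v)}\geq\frac1{13}\qquad\mbox{or}\qquad
\sum_{v\in V(C)}\frac1{d^-(v)}\geq\frac1{13},
$$
and that $1/13$ can be replaced by $1-o(1)$ as the minimum outdegree and
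indegree tend to infinity. For Eulerian digraphs, a constant lower bound on
these sums follows from \cite{BW}.

The main step of the proof, Claim \ref{cl:heavy}, finds a {\em fixed} vertex
from which a heavy path is likely enough to run inside a random vertex set.
Since this vertex does not depend on the random set, it can be approached
through the complement. Two ideas here come from Bai and Wu \cite{BW}. One is
to look for a path in a random set and to close it with the help of the other
vertices. The other, which builds on an averaging argument in \cite{MV}, is to
label each vertex by the expected truncated weight of a heaviest path from it.
In \cite{BW} the labels are summed against a circulation. Here they are used
instead to order the vertices greedily, in a randomized version of the choice
of a heaviest entering arc made in \cite{BS,LZ}. Random walks, which are
behind Claim \ref{cl:walk}, were applied to heavy cycles in \cite{KLMN}.
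Finally, the choice of a largest connected subgraph whose complement retains
some property is familiar from work on connectivity keeping subgraphs; see
\cite{Ma} for that subject.

Section 2 contains the proof of Theorem \ref{thm:two}. It uses none of the
results quoted above.

\section{Proof of Theorem \ref{thm:two}}

We treat (a) and (b) together. Let $\theta$ be the lower bound to be proved,
and suppose for a contradiction that $w_1(C)<\theta$ and $w_2(C)<\theta$ for
every cycle $C$. Write $V=V(D)$. The hypotheses imply that $|V|\geq2$ and that
every arc lies on a cycle. In particular, $\theta>0$.

We first fix positive numbers $\omega,\varepsilon,q,\lambda$ and
$\eta=(\theta+\omega)/\lambda$ such that all values of $w_1$ and $w_2$ are at
most $\omega$, the inequalities $\omega\leq\varepsilon<1$, $q<1$ and
$\eta<1/2$ hold, and
\begin{gather}
\sum_{j\geq1}\min\{\omega,\lambda(1-q)^j\}\leq\varepsilon,\label{eq:sum}\\
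(1-2\eta)(1-q)^2(1-\varepsilon-\omega)>\theta+2\eta\omega.\label{eq:gap}
\end{gather}

In (a) we have $\theta=1/13$, and all arc weights are less than $\theta$
because every arc lies on a cycle. Take $\omega=1/13$, $\varepsilon=5/13$,
$q=1/2$ and $\lambda=16/13$, so that $\eta=1/8$. Then (\ref{eq:sum}) holds
with equality, and (\ref{eq:gap}) reads $21/208>20/208$.

In (b), $\omega$ is given and $\theta=1-5s$, where
$s=\sqrt{\omega\ln(1/\omega)}$. As $\theta>0$, we have $s<1/5$. The concave
function $x\ln(1/x)$ exceeds $1/25$ at $x=1/100$ and at $x=1/2$, so
$\omega<1/100$. Hence $\omega=s^2/\ln(1/\omega)<s/20$. Take $\varepsilon=2s$,
$q=s$ and $\lambda=1/(e\omega)$, so that $\eta<3\omega$. The left side of
(\ref{eq:sum}) is at most
$$
\int_0^\infty\min\{\omega,\lambda e^{-qx}\}\,dx
=\frac{\omega}{q}\left(1+\ln\frac{\lambda}{\omega}\right)=2s.
$$
The left side of (\ref{eq:gap}) is at least $1-4s-7\omega$, and its right side
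is at most $1-5s+\omega$. Since $8\omega<s$, (\ref{eq:gap}) holds as well.

Next we introduce some terms. A {\em $p$-random} subset of $V$ contains each
vertex independently with probability $p$. A single vertex counts as a path
and as a walk. The set of inner vertices of a path $P$ is denoted by $I(P)$.
Call $P$ {\em closable} if some walk from its terminus to its origin avoids
$I(P)$. A closable path with at least one arc is contained in a cycle, so
\begin{equation}\label{eq:close}
w_1(P)<\theta\quad\mbox{and}\quad w_2(P)<\theta\quad
\mbox{for every closable path }P.
\end{equation}

Let $Z\subseteq V$ be nonempty. A path $P$ {\em escapes to} $Z$ if
$I(P)\cap Z=\emptyset$ and some walk from the terminus of $P$ to $Z$ avoids
$I(P)$. A {\em $Z$-ordering} is an ordering $v_1,\ldots,v_m$ of
$V\setminus Z$ in which each $v_i$ has an outneighbor in
$Z\cup\{v_1,\ldots,v_{i-1}\}$. Given such an ordering, we say that $v_i$ has
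{\em index} $i$ and that the vertices of $Z$ have index 0. A path is {\em
descending} if the indices strictly decrease along it. A descending path has
no inner vertex in $Z$ and can be continued, still descending, until it
reaches $Z$. Therefore
\begin{equation}\label{eq:desc}
\mbox{every descending path escapes to }Z.
\end{equation}

\begin{claim}\label{cl:heavy}
Let $Z$ and $X$ be disjoint nonempty subsets of $V$ such that
$d_X^{w_1+}(v)\geq1-\varepsilon-\omega$ for all $v\in X$. Then there is a
vertex $y$ with the following property. If $B$ is a $(1-q)^2$-random subset of
$V$, then with probability greater than $2\eta$ there is a path $P$ with
origin $y$ such that $I(P)\subseteq B$, $w_1(P)\geq\theta$, and $P$ escapes
to~$Z$.
\end{claim}

\begin{proof}
Put $p=(1-q)^2$. We construct a $Z$-ordering that does not depend on the
outcome of $B$. Suppose that $v_1,\ldots,v_i$ have been chosen, where
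$i\geq0$, and that $U_i=V\setminus(Z\cup\{v_1,\ldots,v_i\})$ is nonempty. For
$u\in U_i$, let $g_i(u)$ be the largest $w_1$-weight of a path
$$
uv_{j_1}\cdots v_{j_k}\qquad\mbox{with}\quad k\geq0,\quad
i\geq j_1>\cdots>j_k\geq1,\quad v_{j_1},\ldots,v_{j_k}\in B.
$$
This is a nonnegative random variable determined by
$B\cap\{v_1,\ldots,v_i\}$. Set
$$
f_i(u)=\mathbb{E}\min\{g_i(u),\theta+\omega\}.
$$
As $D$ is strongly connected, some vertex of $U_i$ has an outneighbor outside
$U_i$. Among all such vertices, choose $v_{i+1}$ to maximize $f_i$. A vertex
of $U_i$ with no outneighbor outside $U_i$ has $f_i=0$, so in fact
\begin{equation}\label{eq:max}
f_i(v_{i+1})\geq f_i(u)\quad\mbox{for all }u\in U_i.
\end{equation}
The result is a $Z$-ordering, and the paths in the definition of
$g_i(v_{i+1})$ are descending. If the claim fails, then (\ref{eq:desc}) gives
\begin{equation}\label{eq:rare}
\Pr\bigl(g_i(v_{i+1})\geq\theta\bigr)\leq2\eta\quad\mbox{for all }i.
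\end{equation}

Let $v=v_{i+1}$ and $u\in U_{i+1}$. If $uv\notin A(D)$, then
$f_{i+1}(u)=f_i(u)$. Suppose that $uv\in A(D)$. Then $g_{i+1}(u)=g_i(u)$ when
$v\notin B$, and $g_{i+1}(u)\geq w_1(uv)+g_i(v)$ when $v\in B$. On the event
$g_i(v)<\theta$ we have $w_1(uv)+g_i(v)<\theta+\omega$, so (\ref{eq:rare})
yields
$$
\mathbb{E}\min\{w_1(uv)+g_i(v),\theta+\omega\}\geq f_i(v)+(1-2\eta)w_1(uv).
$$
The event $v\in B$ is independent of $g_i(u)$ and of $g_i(v)$. Using
(\ref{eq:max}), we obtain
\begin{align*}
f_{i+1}(u)&\geq(1-p)f_i(u)+p\bigl(f_i(v)+(1-2\eta)w_1(uv)\bigr)\\
&\geq f_i(u)+p(1-2\eta)w_1(uv).
\end{align*}

Now let $u=v_{\ell+1}$ be the vertex of $X$ of largest index. Since $D$ is
loopless, the outneighbors of $u$ in $X$ are among $v_1,\ldots,v_\ell$. Adding
the increments of $f_i(u)$ for $0\leq i<\ell$ gives
$$
f_\ell(u)\geq p(1-2\eta)d_X^{w_1+}(u)\geq p(1-2\eta)(1-\varepsilon-\omega).
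$$
But $f_\ell(u)\leq\theta+2\eta\omega$ by (\ref{eq:rare}). This contradicts
(\ref{eq:gap}).
\end{proof}

Call a nonempty set $X\subseteq V$ {\em out-rich} if
$d_X^{w_1+}(v)\geq1-\varepsilon$ for all $v\in X$.

\begin{claim}\label{cl:walk}
Let $Z\subseteq V$ be nonempty, and suppose that every out-rich subset of
$V\setminus Z$ contains a vertex with an outneighbor in $Z$. Let $x\in V$, and
let $S$ be a $q$-random subset of $V$. Then with probability at least $1-\eta$
there is a path $Q$ with origin $x$ such that $I(Q)\subseteq S$, $Q$ escapes
to $Z$, and either $Q$ ends in $Z$ or $w_1(Q)\geq\theta$.
\end{claim}

\begin{proof}
Order $V\setminus Z$ as follows. Let $U$ be the set of its vertices not yet
listed. If $U$ is out-rich, list next a vertex of $U$ with an outneighbor in
$Z$. Otherwise, list next a vertex $v\in U$ with
$d_U^{w_1+}(v)<1-\varepsilon$; then $d_{V\setminus U}^{w_1+}(v)>\varepsilon$.
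This gives a $Z$-ordering in which every vertex of $V\setminus Z$ either has
an outneighbor in $Z$, or sends $w_1$-weight more than $\varepsilon$ to
vertices of smaller positive index.

For $u\in V$ and $t\geq-\omega$, let $F(u,t)$ be the event that there is no
descending path $Q$ with origin $u$ and $I(Q)\subseteq S$ that ends in $Z$ or
has $w_1(Q)\geq t$. This event is determined by the vertices of $S$ whose
index is smaller than that of $u$. We show by induction on the index of $u$
that
\begin{equation}\label{eq:fail}
\Pr\bigl(F(u,t)\bigr)\leq\frac{t+\omega}{\lambda}
\quad\mbox{for all }t\geq-\omega.
\end{equation}
By (\ref{eq:desc}), the case $u=x$, $t=\theta$ proves the claim.

If $t\leq0$, or $u\in Z$, or $u$ has an outneighbor in $Z$, then $F(u,t)$ is
empty. Otherwise, consider the arcs from $u$ to vertices of smaller index, and
list them so that their $w_1$-weights are $a_1\geq a_2\geq\cdots\geq a_k$.
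These weights are at most $\omega$ and their sum exceeds $\varepsilon$. By
(\ref{eq:sum}), $a_j\geq\lambda(1-q)^j$ for some $j$. Let $N$ be the set of
heads of the first $j$ arcs. Then
$$
\Pr(N\cap S=\emptyset)=(1-q)^j\leq a_j/\lambda.
$$
For $v\in N$, let $E_v$ be the event that $v$ is the vertex of largest index
in $N\cap S$. If $E_v$ and $F(u,t)$ both occur, then so does $F(v,t-a_j)$,
since otherwise we could put the arc $uv$ in front of a suitable path from
$v$. Note that $t-a_j\geq-\omega$. The event $E_v$ involves only $v$ and
vertices of larger index, so it is independent of $F(v,t-a_j)$. By the
induction hypothesis,
$$
\Pr\bigl(F(u,t)\bigr)\leq\frac{a_j}{\lambda}
+\sum_{v\in N}\Pr(E_v)\,\frac{t-a_j+\omega}{\lambda}
\leq\frac{t+\omega}{\lambda},
$$
which is (\ref{eq:fail}).
\end{proof}

Call a nonempty set $H\subseteq V$ {\em strong} if $D[H]$ is strongly
connected. A strong set $H$ is {\em out-good} if there is a vertex $y\in V$
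with the following property: for a $(1-q)$-random subset $B$ of $V$, with
probability greater than $\eta$ there is a path $P$ with origin $y$ such that
$I(P)\subseteq B$, $w_1(P)\geq\theta$, and $P$ escapes to $H$.

\begin{claim}\label{cl:grow}
If $H$ is strong and $V\setminus H$ contains an out-rich set, then $H$ is a
proper subset of an out-good set.
\end{claim}

\begin{proof}
Choose $Z\supseteq H$ maximal subject to two conditions: every vertex of $Z$
can reach $H$ in $D[Z]$, and $V\setminus Z$ contains an out-rich set. (The set
$H$ satisfies both.) Some vertex $z\notin Z$ has an outneighbor in $Z$, and by
maximality every out-rich subset of $V\setminus Z$ contains $z$. So $Z$
satisfies the hypothesis of Claim \ref{cl:walk}. Let $R$ be a shortest path
from $H$ to $V\setminus Z$, and let $x$ be its terminus. All other vertices of
$R$ lie in $Z$.

Let $S$ be a $q$-random subset of $V$. With probability at least $1-\eta$
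there is a path $Q$ with origin $x$ as in Claim \ref{cl:walk}. Such a path is
closable. Indeed, from its terminus we can walk to $Z$ avoiding $I(Q)$, then
inside $Z$ to $H$, then inside $H$ to the origin of $R$, and then along $R$ to
$x$; and $I(Q)$ is disjoint from $Z\cup\{x\}$. By (\ref{eq:close}) we have
$w_1(Q)<\theta$, so $Q$ ends in $Z$. For each outcome of $S$ for which $Q$
exists, form a set $H_S$ by adding to $H$ the vertices of $R$, of $Q$, and of
a path in $D[Z]$ from the terminus of $Q$ to $H$. Then $H_S$ is strong and
\begin{equation}\label{eq:HS}
H\cup\{x\}\subseteq H_S\subseteq Z\cup\{x\}\cup S.
\end{equation}

Let $B$ be a $(1-q)$-random subset of $V$ independent of $S$. Then
$B\setminus S$ is $(1-q)^2$-random. Take an out-rich set
$X\subseteq V\setminus Z$. It has at least two vertices, and every vertex of
$X\setminus\{x\}$ sends $w_1$-weight at least $1-\varepsilon-\omega$ into
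$X\setminus\{x\}$. Apply Claim \ref{cl:heavy} to $Z\cup\{x\}$ and
$X\setminus\{x\}$. We get a fixed vertex $y$ such that, with probability
greater than $2\eta$, some path $P$ with origin $y$ satisfies
$I(P)\subseteq B\setminus S$ and $w_1(P)\geq\theta$ and escapes to
$Z\cup\{x\}$.

With probability greater than $\eta$, both $Q$ and $P$ exist. Hence we can fix
an outcome of $S$ for which $H_S$ is defined and for which $P$ exists with
probability greater than $\eta$ over the choice of $B$. By (\ref{eq:HS}),
$I(P)\cap H_S=\emptyset$. A walk from the terminus of $P$ to $Z\cup\{x\}$ that
avoids $I(P)$ either ends at $x\in H_S$, or can be continued inside $Z$ to
$H\subseteq H_S$, still avoiding $I(P)$. So $P$ escapes to $H_S$. Thus $H_S$
is out-good, and it properly contains $H$ because $x\notin H$.
\end{proof}

Reversing every arc and exchanging $w_1$ with $w_2$ preserves all our
assumptions. Call a set {\em in-rich} or {\em in-good} if it is out-rich or
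out-good, respectively, after this operation. The three claims then also hold
in reversed form.

For any vertex $r$, the set $\{r\}$ is strong, and $V\setminus\{r\}$ is
out-rich because $\omega\leq\varepsilon$. So an out-good set exists by Claim
\ref{cl:grow}. Let $H$ be a largest set that is out-good or in-good. By
symmetry we may assume that $H$ is out-good. By the reversed form of Claim
\ref{cl:grow} and the choice of $H$, no subset of $V\setminus H$ is in-rich.

Let $y$ be a vertex showing that $H$ is out-good, and let $B$ be a
$(1-q)$-random subset of $V$. With probability greater than $\eta$,
\begin{itemize}
\item[(i)] there are a path $P$ with origin $y$ and a walk $W$ from the
terminus of $P$ to $H$ such that $I(P)\subseteq B\setminus H$, $W$ avoids
$I(P)$, and $w_1(P)\geq\theta$.
\end{itemize}
The set $V\setminus B$ is $q$-random, and the hypothesis of the reversed form
of Claim \ref{cl:walk} holds vacuously for $Z=H$. Hence, with probability at
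least $1-\eta$,
\begin{itemize}
\item[(ii)] there are a path $Q$ with terminus $y$ and a walk $W'$ from $H$ to
the origin of $Q$ such that $I(Q)\cap(B\cup H)=\emptyset$, $W'$ avoids $I(Q)$,
and either $Q$ starts in $H$ or $w_2(Q)\geq\theta$.
\end{itemize}
Fix an outcome of $B$ for which both (i) and (ii) hold. Then $I(P)$, $I(Q)$
and $H$ are pairwise disjoint, and $y\notin I(P)\cup I(Q)$.

\begin{case}
$Q$ starts in $H$, or $W$ meets $I(Q)$.
\end{case}

If $Q$ starts in $H$, follow $W$, then walk inside $H$ to the origin of $Q$,
and then follow $Q$ to $y$. If $W$ meets $I(Q)$, follow $W$ to a vertex of
$I(Q)$ and continue along $Q$ to $y$. Either way we obtain a walk from the
terminus of $P$ to $y$ that avoids $I(P)$. So $P$ is closable, and
$w_1(P)\geq\theta$ contradicts (\ref{eq:close}).

\begin{case}
$Q$ does not start in $H$, and $W$ avoids $I(Q)$.
\end{case}

Here $w_2(Q)\geq\theta$ by (ii). Starting from $y$, follow $P$ and then $W$,
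walk inside $H$ to the origin of $W'$, and follow $W'$ to the origin of $Q$.
Every vertex of this walk lies in $\{y\}\cup I(P)\cup V(W)\cup H\cup V(W')$,
so the walk avoids $I(Q)$. Hence $Q$ is closable, again contradicting
(\ref{eq:close}).

Both cases are impossible, and Theorem \ref{thm:two} follows.\hfill$\Box$

\end{document}
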